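\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ssyt}{\mathrm{SSYT}}
\newcommand{\pro}{\mathcal{P}}
\newcommand{\evac}{\mathcal{E}}

\begin{document}
\title{A short proof of the homomesy of promotion\\ on rectangular tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A statistic is \emph{homomesic} for a group action if its average over an orbit does not depend on the orbit. Propp and Roby conjectured, and Bloom, Pechenik and Saracino proved, that under promotion of rectangular semistandard Young tableaux, the sum of the entries in any centrally symmetric set of boxes is homomesic.

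We give a short proof that starts from the definition of promotion and quotes no other result. It consists of one exchange argument and one count, and it yields the periodicity of promotion along the way.
\end{abstract}
\ytableausetup{boxsize=1.2em,centertableaux}

\section{Introduction}

Suppose that a group $G$ acts on a finite set $X$. Following Propp and Roby \cite{PR}, given a function $\xi:X\to\mathbb{C}$, we call $(X,G,\xi)$ \emph{homomesic} when $\frac{1}{|\OO|}\sum_{x\in\OO}\xi(x)$ takes the same value on every orbit $\OO$.

Fix positive integers $m,n,k$. Write $\ssyt_k(m\times n)$ for the set of semistandard Young tableaux with $m$ rows, $n$ columns and entries in $\{1,\dots,k\}$, drawn in English notation, and write $\pro$ for promotion on this set. The entry of $T$ in a box $B$ is $T(B)$, and the image of $B$ under $180^\circ$ rotation of the rectangle is $B^*$. For a set $S$ of boxes, put $\sigma_S(T)=\sum_{B\in S}T(B)$. The following homomesy was conjectured by Propp and Roby and proved by Bloom, Pechenik and Saracino \cite[Theorem~1.1]{BPS}.

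\begin{theorem}\label{thm:main}
The map $\pro^k$ is the identity on $\ssyt_k(m\times n)$. For every set of boxes $S$ with $S^*=S$, the triple $(\ssyt_k(m\times n),\langle\pro\rangle,\sigma_S)$ is homomesic, with orbit average $(k+1)|S|/2$.
\end{theorem}

The proof in \cite{BPS} rewrites promotion in terms of Bender--Knuth involutions, derives relations between promotion and evacuation, and computes evacuation on rectangles from the duality theorem for RSK. It then compares the rows and columns of a growth diagram by means of a lattice path. None of these steps is needed here. We show that one numerical quantity is unchanged when an entry slides, evaluate it on $T$ and on $\pro^j(T)$, and sum over an orbit.

What we offer is the route, since the statements along it are known. The quantity is Greene's invariant \cite{Greene}. Its invariance under jeu de taquin is classical, and is usually proved through the Knuth relations (see \cite[\S\S2.1, 3.1]{Fulton}). We borrow from that proof the device of exchanging the ends of two subsequences, but an extremal choice lets us apply it directly in the tableau. The resulting symmetry, Lemma~\ref{lem:opposite}, is equivalent to the description of rectangular evacuation in \cite[\S2.3]{BPS}. For standard tableaux it is the glide symmetry of Speyer's cylindrical growth diagrams (\cite{Speyer}; see also \cite[Lemma~3.4]{Levinson}), and it has a birational counterpart in the reciprocity theorem of Grinberg and Roby \cite{GR}. For the identity $\pro^k=\mathrm{id}$, see \cite{Haiman,Rhoades}. Closest in method is the work of Pechenik \cite{Pechenik}, who uses longest monotone subsequences to control the boundary of a rectangular increasing tableau, and then obtains homomesy by the lattice path argument of \cite{BPS}.

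Section~\ref{sec:basics} recalls promotion and proves the invariance. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:other}, on which the main proof does not depend, applies the same count to cominuscule posets and increasing tableaux.

\section{Basic facts about promotion and chains}\label{sec:basics}

\subsection{Promotion}

A \emph{punctured tableau} is a filling by integers of all the boxes of a skew shape except one, called the \emph{hole}. Ignoring the hole, the rows must increase weakly and the columns strictly. A \emph{step} of jeu de taquin exchanges the hole with the smaller of the entries immediately below it and immediately to its right. The entry below is taken in case of a tie, and if only one of the two entries exists, it is taken. The result is again a punctured tableau. A \emph{slide} performs steps for as long as possible and then discards the hole.

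\begin{definition}
Let $T\in\ssyt_k(m\times n)$. Erase the $1$'s of $T$, if there are any; they form an initial segment of the top row. Working from right to left, perform a slide with each of their boxes as the hole. Then subtract $1$ from every entry and fill the vacant boxes of the rectangle with $k$. The result is the \emph{promotion} $\pro(T)\in\ssyt_k(m\times n)$.
\end{definition}

\begin{example}\label{ex:orbit}
With $k=5$, repeated promotion gives
\[
T=\ytableaushort{113,245}\to\ytableaushort{124,355}\to\ytableaushort{134,245}\to\ytableaushort{123,345}\to\ytableaushort{124,235}\to T.
\]
\qed
\end{example}

\subsection{Chains}

Entries in different boxes are regarded as different objects, even when their values agree.

\begin{definition}
A \emph{chain} in a (possibly punctured) tableau $U$ is a set of entries that lie in distinct rows and increase strictly from top to bottom. The columns of the entries play no role, and a chain may be empty. For $r\ge 0$ and an interval $I$ of integers, let $c_r(U,I)$ be the largest total size of $r$ disjoint chains in $U$ with all values in $I$.
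\end{definition}

\begin{lemma}\label{lem:step}
If two punctured tableaux $U$ and $V$ differ by exchanging the hole with an adjacent entry, then $c_r(U,I)=c_r(V,I)$.
\end{lemma}

\begin{proof}
If the entry stays in its row, then $U$ and $V$ have the same chains. So suppose that $U$ has its hole in row $i$, and that the entry $x$ below the hole moves up to give $V$. It is enough to prove $c_r(U,I)\le c_r(V,I)$, because rotating by $180^\circ$ and negating all values preserves chains and interchanges the roles of $U$ and $V$.

Take $r$ disjoint chains in $U$ attaining $c_r(U,I)$. Call a column \emph{linked} if it has entries in rows $i$ and $i+1$ that belong to the same chain, and choose the chains so that as many columns as possible are linked. We claim that no chain contains both $x$ and an entry of row $i$. The chains then remain chains in $V$, which proves the inequality.

Suppose that some chain contains $x$ and an entry $u$ of row $i$. Then $u<x$. Since row $i$ of $V$ increases weakly, $u$ lies to the left of the hole of $U$. The shape is skew, so there is an entry $w$ directly below $u$, and
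\[
u<w\le x.
\]
In particular, $w$ has its value in $I$. If $w$ belongs to no chain, use it in place of $x$. Otherwise, let the chains through $x$ and $w$ trade their parts above row $i+1$. By the displayed inequalities, either change produces $r$ disjoint chains with the same total size. The column of $u$ and $w$ has become linked. No column has ceased to be linked, since the only other entry of row $i+1$ affected is $x$, which lies below the hole. This contradicts the choice of the chains.
\end{proof}

\begin{example}
Let
\[
U=\ytableaushort{12{\bullet}6,3457}\,,\qquad V=\ytableaushort{1256,34{\bullet}7}\,,
\]
so that $x=5$. Starting from the chains $\{1,4\},\{2,5\},\{6,7\}$ of $U$, a trade gives $\{2,4\},\{1,5\},\{6,7\}$. Using $3$ in place of $5$ then gives $\{2,4\},\{1,3\},\{6,7\}$, and these are chains of $V$ as well. \qed
\end{example}

\section{Proof of the main result by counting chains}\label{sec:main}

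\begin{lemma}\label{lem:opposite}
For $T\in\ssyt_k(m\times n)$, any box $B$, and $0\le j\le k$,
\begin{equation}\label{eq:opposite}
T(B)>j\quad\Longleftrightarrow\quad \pro^j(T)(B^*)\le k-j.
\end{equation}
\end{lemma}

We deduce the theorem first and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \eqref{eq:opposite} to $(T,B,j)$ and then to $(\pro^j(T),B^*,k-j)$. This shows that $T(B)>j$ if and only if $\pro^k(T)(B)>j$. As $B$ and $j$ are arbitrary, $\pro^k(T)=T$.

Now let $\OO$ be an orbit. Each $\pro^j$ permutes $\OO$, so \eqref{eq:opposite} gives
\begin{equation}\label{eq:count}
\#\{T\in\OO: T(B)>j\}=\#\{T\in\OO: T(B^*)\le k-j\}.
\end{equation}
Summing over $j=0,\dots,k-1$, we obtain
\[
\sum_{T\in\OO}T(B)=\sum_{T\in\OO}\bigl(k+1-T(B^*)\bigr).
\]
Summing over $B\in S=S^*$ gives $2\sum_{T\in\OO}\sigma_S(T)=(k+1)\,|S|\,|\OO|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opposite}]
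In a promotion, the entries greater than $1$ are moved by steps and then lowered by $1$, and all new entries equal $k$. So Lemma~\ref{lem:step} gives $c_r(T,[a,b])=c_r(\pro(T),[a-1,b-1])$ whenever $a\ge2$ and $b\le k$. Using this $j$ times,
\begin{equation}\label{eq:chains}
c_r\bigl(T,[j+1,k]\bigr)=c_r\bigl(\pro^j(T),[1,k-j]\bigr).
\end{equation}

We evaluate both sides for $0\le r\le n$. If a row of $T$ has $\ell$ entries greater than $j$, then they fill its last $\ell$ boxes, and $r$ chains contain at most $\min(r,\ell)$ of them. The entries greater than $j$ in the last $r$ columns form $r$ chains that attain this bound in every row. Hence the left side of \eqref{eq:chains} is the number of entries greater than $j$ in the last $r$ columns of $T$. In the same way, the right side is the number of entries at most $k-j$ in the first $r$ columns of $\pro^j(T)$.

For $1\le r\le n$, subtract \eqref{eq:chains} for $r-1$ from \eqref{eq:chains} for $r$. We find that column $n+1-r$ of $T$ has as many entries greater than $j$ as column $r$ of $\pro^j(T)$ has entries at most $k-j$. The former lie at the bottom of their column and the latter at the top of theirs, so their boxes correspond under $B\mapsto B^*$.
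\end{proof}

\begin{example}
Take $j=2$ in Example~\ref{ex:orbit}. The entries greater than $2$ in $T$ and the entries at most $3$ in $\pro^2(T)$ occupy opposite boxes:
\[
T=\ytableaushort{11{*(lightgray)3},2{*(lightgray)4}{*(lightgray)5}}\,,\qquad
\pro^2(T)=\ytableaushort{{*(lightgray)1}{*(lightgray)3}4,{*(lightgray)2}45}\,.
\]
Along the orbit, the upper right box holds $3,4,4,3,4$ and the lower left box holds $2,3,2,3,2$. As \eqref{eq:count} predicts, these two multisets are exchanged by $t\mapsto k+1-t$. \qed
\end{example}

\section{Cominuscule posets and increasing tableaux}\label{sec:other}

The count \eqref{eq:count} needs only a permutation $\pro$ of a finite set of labelings and the equivalence \eqref{eq:opposite} at the box in question. It therefore also replaces the growth diagram argument in two known extensions of Theorem~\ref{thm:main}, although here we quote the required description of evacuation.

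Consider either the linear extensions of a $k$-element poset under promotion, or the increasing tableaux of shape $m\times n$ with entries at most $k$ under K-promotion. In both settings, the evacuation $\evac(T)$ is defined so that its labels at most $k-j$ occupy the same positions as those of $\pro^j(T)$. Thus \eqref{eq:opposite} holds at $B$ as soon as
\[
\evac(T)(B^*)=k+1-T(B)\qquad\text{for all }T.
\]
This identity holds at every element $B$ of a cominuscule poset, with $*$ the involution $\mathtt{rotate}$ of Thomas and Yong \cite[Lemma~5.2]{TY}. It also holds for increasing tableaux when $B$ lies in the first or last row or column \cite[\S2]{Pechenik}. Summing \eqref{eq:count} as before shows that $\sigma_S$ is homomesic for every set $S=S^*$ of such elements. This recovers the homomesies of \cite[\S\S5--6]{BPS} and \cite[Theorem~1.6]{Pechenik}.

\end{document}
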